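\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[height=22.7cm,width=17cm,hmarginratio={1:1}]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[1]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmOP}{Theorem A}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\res}{res}

\begin{document}

\title[Gromov--Witten invariants of the Riemann sphere: a short proof]{A short proof of the Dubrovin--Yang--Zagier formula for Gromov--Witten invariants of the Riemann sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stationary Gromov--Witten invariants of $\PP^1$, in every genus and degree, are generated by traces of products of one explicit $2\times2$ matrix series. This was conjectured by Dubrovin and Yang, and proved by Dubrovin, Yang and Zagier and by Marchal. We derive the formula, together with the explicit matrix, directly from the Okounkov--Pandharipande sum over partitions. The main step is the residue theorem for a single rational function. No integrable hierarchy, topological recursion or Fock space enters the derivation, which also gives the one-point function.
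\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Statements of the main results}

\subsection{Gromov--Witten invariants of $\PP^1$}
Let $\omega\in H^2(\PP^1)$ be the class of a point. For $\phi_1,\dots,\phi_k\in\{1,\omega\}$, the connected invariants of genus $g$ and degree $d$ are
$$
\langle\tau_{i_1}(\phi_1)\cdots\tau_{i_k}(\phi_k)\rangle_{g,d}
=\int_{[\overline{\mathcal M}_{g,k}(\PP^1,d)]^{\rm virt}}\prod_{\ell=1}^k\psi_\ell^{i_\ell}\,{\rm ev}_\ell^*(\phi_\ell),
$$
where $\psi_\ell$ and ${\rm ev}_\ell$ are the cotangent class and the evaluation map at the $\ell$-th marked point. Following \cite{DY2,DYZ}, for $k\ge1$ we form the \emph{$k$-point function}
\begin{equation}\label{defF}
F_k(\lambda_1,\dots,\lambda_k;x;\e)=\e^k\sum_{i_1,\dots,i_k\ge0}\ \prod_{\ell=1}^k\frac{(i_\ell+1)!}{\lambda_\ell^{i_\ell+2}}
\sum_{g,d,m\ge0}\e^{2g-2}\,\frac{x^m}{m!}\,\bigl\langle\tau_{i_1}(\omega)\cdots\tau_{i_k}(\omega)\,\tau_0(1)^m\bigr\rangle_{g,d}.
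\end{equation}
For dimension reasons, only terms with
\begin{equation}\label{dim}
2g-2+2d+m=i_1+\dots+i_k
\end{equation}
contribute. So the inner sum is finite, and no variable is needed to record the degree.

\subsection{The $k$-point function and the matrix resolvent}
Consider the matrix
\begin{equation}\label{defM}
M(z;s)=\begin{pmatrix}1+\alpha&Q-P\\ Q+P&-\alpha\end{pmatrix}
\end{equation}
over $\QQ[s][[z^{-1}]]$, where
\begin{align}
\alpha&=2\sum_{j\ge0}\frac1{z^{2j+2}}\sum_{i=0}^j\frac{s^{2i+2}}{i!\,(i+1)!}\sum_{\ell=0}^i(-1)^\ell\bigl(i-\ell+\half\bigr)^{2j+1}\binom{2i+1}{\ell},\label{defalpha}\\
P&=\sum_{j\ge0}\frac1{z^{2j+1}}\sum_{i=0}^j\frac{s^{2i+1}}{i!^2}\sum_{\ell=0}^i(-1)^\ell\bigl(i-\ell+\half\bigr)^{2j}\biggl[\binom{2i}{\ell}-\binom{2i}{\ell-1}\biggr],\label{defP}\\
Q&=-\frac12\sum_{j\ge0}\frac1{z^{2j+2}}\sum_{i=0}^j\frac{(2i+1)\,s^{2i+1}}{i!^2}\sum_{\ell=0}^i(-1)^\ell\bigl(i-\ell+\half\bigr)^{2j}\biggl[\binom{2i}{\ell}-\binom{2i}{\ell-1}\biggr].\label{defQ}
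\end{align}
Put $\mathcal R(\lambda;x;\e)=M\bigl(\frac{\lambda-x}\e;\frac1\e\bigr)$, expanded in powers of $\lambda^{-1}$.

\begin{thm}\label{main}
For every $k\ge2$,
\begin{equation}\label{npoint}
F_k(\lambda_1,\dots,\lambda_k;x;\e)=-\sum_{\sigma\in S_k/C_k}
\frac{\tr\bigl[\mathcal R(\lambda_{\sigma(1)};x;\e)\cdots\mathcal R(\lambda_{\sigma(k)};x;\e)\bigr]}{\prod_{i=1}^k(\lambda_{\sigma(i)}-\lambda_{\sigma(i+1)})}
-\frac{\delta_{k,2}}{(\lambda_1-\lambda_2)^2}.
\end{equation}
\end{thm}

The sum runs over the cyclic orderings of $1,\dots,k$, with $\sigma(k+1)=\sigma(1)$. The equality is one of formal series once the denominators have been cleared.

\begin{thm}\label{resolvent}
Let $U_n=\begin{pmatrix}\e n+\frac\e2-\lambda&1\\-1&0\end{pmatrix}$. The matrices $R_n=\mathcal R(\lambda;n\e;\e)$, $n\in\ZZ$, form the only solution over $\QQ(\e)[[\lambda^{-1}]]$ of
\begin{equation}\label{MR}
R_{n+1}U_n=U_nR_n,\qquad \tr R_n=1,\qquad\det R_n=0,\qquad R_n=\begin{pmatrix}1&0\\0&0\end{pmatrix}+{\rm O}(\lambda^{-1}).
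\end{equation}
\end{thm}

Equations \eqref{MR} define the \emph{matrix resolvent} of \cite{DY1,DY2}. Thus Theorems \ref{main} and \ref{resolvent} together are Theorems 1--3 of \cite{DYZ}: the trace formula, the dependence of the resolvent on $\lambda-x$ and $\e$ alone, and its explicit form. Our proof of Theorem~\ref{main} does not use Theorem~\ref{resolvent}.

The formula was conjectured in \cite{DY2}. The proof in \cite{DYZ} combines the Toda conjecture, established in \cite{OP,OPeq}, with the matrix-resolvent theory of Toda tau-functions \cite{DY1}, and then solves \eqref{MR}. Marchal's proof \cite{M} goes through topological recursion. The Toda approach was recast in terms of wave functions in \cite{Y}, and was recently extended to orbifold lines in \cite{AHY}.

We take two facts from geometry: the string equation, and the Okounkov--Pandharipande sum over partitions (Theorem~A in Section~\ref{secGW}), from which the Toda equation is deduced in \cite{OP}. Beyond these we quote only the dimension formula and branching rule for the symmetric groups, Cauchy's determinant, and the Chu--Vandermonde identity.

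\subsection{Explicit formulas for Plancherel averages}
For a partition $\mu=(\mu_1\ge\mu_2\ge\cdots)$, let $\dim\mu$ be the dimension of the corresponding irreducible representation of $S_{|\mu|}$. Set
$$
\rho_\mu=\frac{\dim\mu}{|\mu|!},\qquad
Y_\mu(z)=\prod_{i\ge1}\frac{z+i-\frac12}{z-\mu_i+i-\frac12},\qquad
W_\mu(z)=-\frac{Y_\mu'(z)}{Y_\mu(z)}.
$$
Almost all factors of $Y_\mu$ equal $1$. The Poissonized Plancherel average of a function $f_\mu$ of partitions is the formal power series
$$
\EE[f_\mu]=e^{-s^2}\sum_\mu s^{2|\mu|}\rho_\mu^2\,f_\mu .
$$
We have $\EE[1]=1$, since $\sum_{|\mu|=n}\rho_\mu^2=1/n!$. Writing $(z)_n=z(z+1)\cdots(z+n-1)$, define
\begin{equation}\label{defu}
u_1(z)=\sum_{n\ge0}\frac{(-s^2)^n}{n!\,(\frac12+z)_n},\qquad
u_2(z)=s\sum_{n\ge0}\frac{(-s^2)^n}{n!\,(\frac12+z)_{n+1}},\qquad u=\begin{pmatrix}u_1\\u_2\end{pmatrix},
\end{equation}
and
$$
B(z)=u(z)\,u(-z)^T,\qquad D(a,b)=\frac{u(-a)^T\,u(b)}{a-b}.
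$$
These are the Bessel-type series of \cite[\S1.3]{DYZ}. We regard them as power series in $s$ whose coefficients are rational functions.

\begin{thm}\label{det}
For $k\ge1$ and indeterminates $a_1,\dots,a_k,b_1,\dots,b_k$,
\begin{equation}\label{detformula}
\det\Bigl(\frac1{a_i-b_j}\Bigr)_{i,j=1}^k\ \EE\biggl[\,\prod_{i=1}^k\frac{Y_\mu(a_i)}{Y_\mu(b_i)}\biggr]=\det\bigl(D(a_i,b_j)\bigr)_{i,j=1}^k .
\end{equation}
\end{thm}

The determinantal form of this average is not new. It is the Plancherel case of the Giambelli compatibility found by Borodin, Olshanski and Strahov \cite{BOS}, an analogue of the Fyodorov--Strahov identity for random matrices, and is proved there with Frobenius--Schur functions. We do not use that result. Our contribution is a direct proof, in which one linear recursion produces both the determinant and its entries, and the application to Theorem~\ref{main}.

Let $\kappa_k(z_1,\dots,z_k;s)$ be the joint cumulant of $W_\mu(z_1),\dots,W_\mu(z_k)$, that is, the coefficient of $t_1\cdots t_k$ in $\log\EE\bigl[\exp\sum_it_iW_\mu(z_i)\bigr]$. Letting $a_i$ tend to $b_i$ in \eqref{detformula} will give the following.

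\begin{thm}\label{cum}
For every $k\ge2$,
\begin{equation}\label{cumformula}
\kappa_k+\frac{\delta_{k,2}}{(z_1-z_2)^2}
=-\sum_{\sigma\in S_k/C_k}\prod_{i=1}^kD(z_{\sigma(i)},z_{\sigma(i+1)})
=-\sum_{\sigma\in S_k/C_k}\frac{\tr\bigl[B(z_{\sigma(1)})\cdots B(z_{\sigma(k)})\bigr]}{\prod_{i=1}^k(z_{\sigma(i)}-z_{\sigma(i+1)})}.
\end{equation}
\end{thm}

Theorem~\ref{main} is the expansion of this identity at $z_1=\dots=z_k=\infty$.

\subsection{The one-point function}
The same computation recovers the formula of \cite[\S1.4]{DYZ} for $k=1$. Put
$$
\Pi_i(z)=\prod_{\ell=0}^i\Bigl(z^2-\bigl(\ell+\half\bigr)^2\Bigr),\qquad
c(z)=\sum_{j\ge1}\frac{(1-2^{-j})\,\zeta(-j)}{z^{j+1}}.
$$

\begin{thm}\label{one}
With $z=(\lambda-x)/\e$ and $s=1/\e$, we have, as series in $\lambda^{-1}$,
$$
\e\,F_1(\lambda;x;\e)=\sum_{j\ge2}\frac{x^j}{j\,\lambda^j}+c(z)+\sum_{i\ge0}\frac{(2i+1)!}{(i+1)!^2}\,\frac{s^{2i+2}}{\Pi_i(z)}.
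$$
\end{thm}

\subsection{Organization of the paper}
Section~\ref{secPl} is purely combinatorial and contains the proofs of Theorems \ref{det} and \ref{cum}. Theorems \ref{main}, \ref{resolvent} and \ref{one} are deduced in Section~\ref{secGW}. Section~\ref{secrem} discusses convergence and related work.

\section{Computing the Plancherel averages}\label{secPl}

\subsection{Adding a box}
Write $\mu\nearrow\nu$ if the partition $\nu$ is obtained from $\mu$ by adding a box. The branching rule and Frobenius's dimension formula \cite[Lecture 4]{FH} say that
\begin{equation}\label{frob}
|\nu|\,\rho_\nu=\sum_{\mu:\,\mu\nearrow\nu}\rho_\mu,\qquad\qquad
\rho_\mu=\frac{\prod_{1\le i<j\le N}(y_i-y_j)}{\prod_{i=1}^N(y_i+N-\frac12)!},
\end{equation}
where $y_i=\mu_i-i+\frac12$ and $N$ is at least the number of parts of $\mu$. Let
\begin{equation}\label{cauchy}
C=\det\Bigl(\frac1{a_i-b_j}\Bigr)=\frac{\prod_{i<j}(a_i-a_j)(b_j-b_i)}{\prod_{i,j}(a_i-b_j)},\qquad\qquad
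\Phi_\mu=C\,\prod_{i=1}^k\frac{Y_\mu(a_i)}{Y_\mu(b_i)}.
\end{equation}
On rational functions we define the commuting operators
$$
L_af=\frac{f|_{a\to a-1}}{\frac12-a},\qquad L'_bf=\frac{f|_{b\to b+1}}{\frac12+b},
$$
and we put $L=\sum_{i=1}^k(L_{a_i}+L'_{b_i})$. The next lemma is the main step. It replaces a sum over added boxes by an operator that does not depend on $\mu$.

\begin{lemma}\label{box}
For every partition $\mu$,
$$
\sum_{\nu:\,\mu\nearrow\nu}\rho_\nu\,\Phi_\nu=\rho_\mu\,(1-L)\,\Phi_\mu .
$$
\end{lemma}

\begin{proof}
Take $N>|\mu|$ and consider
\begin{align*}
G(w)&=\frac{Y_\mu(w-\frac12)}{w\,Y_\mu(w+\frac12)}=\frac1{w+N}\prod_{i=1}^N\frac{w-y_i+\frac12}{w-y_i-\frac12},\\
r(w)&=\prod_{j=1}^k\frac{(w-a_j-\frac12)(w-b_j+\frac12)}{(w-a_j+\frac12)(w-b_j-\frac12)}.
\end{align*}
Since $G(w)r(w)=w^{-1}+{\rm O}(w^{-2})$ at infinity, the finite residues of $Gr$ add up to $1$. There is no pole at $w=-N$, because $w-y_N+\frac12=w+N$. The remaining poles are at most simple and are of three kinds.

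\smallskip
(i) At $w=y_i+\frac12$ we have
$$
\res G=\frac1{y_i+N+\frac12}\prod_{j\ne i}\frac{y_i+1-y_j}{y_i-y_j}.
$$
If adding a box to row $i$ does not give a partition, then $y_i+1=y_{i-1}$ and this residue is zero. If it gives a partition $\nu$, the residue is $\rho_\nu/\rho_\mu$ by \eqref{frob}. In that case $Y_\nu(z)/Y_\mu(z)=(z-y_i)/(z-y_i-1)$, so $r(y_i+\frac12)=\Phi_\nu/\Phi_\mu$. These poles therefore contribute $\sum_\nu\rho_\nu\Phi_\nu/(\rho_\mu\Phi_\mu)$ in total.

\smallskip
(ii) At $w=a_i-\frac12$, formula \eqref{cauchy} gives
$$
\res r=-\prod_{j\ne i}\frac{a_i-1-a_j}{a_i-a_j}\prod_{j}\frac{a_i-b_j}{a_i-1-b_j}=-\frac{C|_{a_i\to a_i-1}}{C},
\qquad G(w)=\frac{Y_\mu(a_i-1)}{(a_i-\frac12)\,Y_\mu(a_i)}.
$$
So the residue of $Gr$ is $(L_{a_i}\Phi_\mu)/\Phi_\mu$.

\smallskip
(iii) At $w=b_i+\frac12$, in the same way,
$$
\res r=\prod_{j\ne i}\frac{b_i+1-b_j}{b_i-b_j}\prod_{j}\frac{a_j-b_i}{a_j-b_i-1}=\frac{C|_{b_i\to b_i+1}}{C},
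\qquad G(w)=\frac{Y_\mu(b_i)}{(b_i+\frac12)\,Y_\mu(b_i+1)}.
$$
So the residue of $Gr$ is $(L'_{b_i}\Phi_\mu)/\Phi_\mu$.

\smallskip
Adding the residues and multiplying by $\rho_\mu\Phi_\mu$ proves the lemma.
\end{proof}

The function $G$ is the Cauchy transform of Kerov's transition measure \cite{K}, and its residues in (i) are his transition probabilities. The idea of computing Plancherel averages by summing over added or removed boxes is also known; see Han \cite{H} and Han--Xiong \cite{HX}. We have not seen the identity of Lemma~\ref{box} elsewhere.

\subsection{Proof of Theorem \ref{det}}
Let $\Psi_n=\sum_{|\mu|=n}\rho_\mu^2\Phi_\mu$, so that $\Psi_0=C$. By the branching rule and Lemma~\ref{box},
$$
(n+1)\,\Psi_{n+1}=\sum_{|\mu|=n}\rho_\mu\sum_{\nu:\,\mu\nearrow\nu}\rho_\nu\Phi_\nu=(1-L)\,\Psi_n .
$$
Hence $\Psi_n=(1-L)^nC/n!$, which means that $\EE[\Phi_\mu]=e^{-s^2L}\,C$. The operator $e^{-s^2L}$ is a product of operators in the separate variables. In each term $\pm\prod_i(a_i-b_{\sigma(i)})^{-1}$ of $C$, each variable occurs in exactly one factor. Therefore $\EE[\Phi_\mu]=\det\bigl(\widetilde D(a_i,b_j)\bigr)$, where
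$$
\widetilde D(a,b)=e^{-s^2L_a}e^{-s^2L'_b}\,\frac1{a-b}=\sum_{m,n\ge0}\frac{\gamma_{m,n}}{a-b-m-n},\qquad
\gamma_{m,n}=\frac{(-s^2)^{m+n}}{m!\,n!\,(\frac12-a)_m(\frac12+b)_n}.
$$
It remains to see that $\widetilde D=D$. From the definition of $\gamma_{m,n}$,
$$
(m+1)\,\gamma_{m+1,n}+(n+1)\,\gamma_{m,n+1}=\frac{s^2\,(a-b-m-n-1)}{(\frac12-a+m)(\frac12+b+n)}\,\gamma_{m,n}.
$$
Dividing by $a-b-m-n-1$ and summing over $m,n\ge0$, we obtain
\begin{equation}\label{ds}
\sum_{m,n\ge0}\frac{(m+n)\,\gamma_{m,n}}{a-b-m-n}=u_2(-a)\,u_2(b).
\end{equation}
Adding $\sum_{m,n}\gamma_{m,n}=u_1(-a)\,u_1(b)$ gives $(a-b)\,\widetilde D(a,b)=u(-a)^Tu(b)$. \qed

\medskip
The case $k=1$ of the theorem reads
\begin{equation}\label{k1}
u(-a)^Tu(b)=\EE\bigl[Y_\mu(a)/Y_\mu(b)\bigr].
\end{equation}
Taking $a=b=z$ shows that $\tr B(z)=1$.

\subsection{Proof of Theorem \ref{cum}}
Multiply the $i$-th row of both determinants in \eqref{detformula} by $a_i-b_i$. This removes the poles at $a_i=b_i$, and by \eqref{cauchy} it turns $C$ into
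$$
\prod_{i<j}\biggl(1-\frac{(a_i-b_i)(a_j-b_j)}{(a_i-b_j)(a_j-b_i)}\biggr).
$$
Now substitute $a_i=z_i-t_i$ and $b_i=z_i$, and compute modulo $t_1^2,\dots,t_k^2$. Then
$$
Y_\mu(a_i)/Y_\mu(b_i)=1+t_iW_\mu(z_i)=e^{t_iW_\mu(z_i)}.
$$
On the right side, the off-diagonal entries become $-t_iD(z_i,z_j)$, and by \eqref{k1} the diagonal entries become $1+t_i\kappa_1(z_i;s)$. Thus
$$
\prod_{i<j}\biggl(1+\frac{t_it_j}{(z_i-z_j)^2}\biggr)\ \EE\Bigl[\exp\sum_it_iW_\mu(z_i)\Bigr]=\det(1-K),
$$
where $K_{ij}=t_iD(z_i,z_j)$ for $i\ne j$ and $K_{ii}=-t_i\kappa_1(z_i;s)$.

Take logarithms, use $\log\det(1-K)=-\sum_{m\ge1}\frac1m\tr K^m$, and compare the coefficients of $t_1\cdots t_k$. The left side gives $\kappa_k+\delta_{k,2}(z_1-z_2)^{-2}$. On the right side only $m=k$ contributes, through the products $K_{\sigma(1)\sigma(2)}\cdots K_{\sigma(k)\sigma(1)}$ with $\sigma\in S_k$. Each cyclic ordering occurs $k$ times, and we get the first equality in \eqref{cumformula}. The second follows from
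$$
\tr\bigl[B(z_1)\cdots B(z_k)\bigr]=u(-z_1)^Tu(z_2)\cdot u(-z_2)^Tu(z_3)\cdots u(-z_k)^Tu(z_1). \eqno\qed
$$

\section{From Plancherel averages to Gromov--Witten invariants}\label{secGW}

\subsection{The entries of $B$}

\begin{lemma}\label{entries}
When the coefficient of each power of $s$ is expanded at $z=\infty$, the matrix $B(z)$ becomes $M(z;s)$.
\end{lemma}

\begin{proof}
Multiply the series \eqref{defu} using the Chu--Vandermonde identity in the form
$$
\sum_{m+n=i}\frac1{m!\,n!\,(\beta)_m(\beta')_n}=\frac{(\beta+\beta'+i-1)_i}{i!\,(\beta)_i(\beta')_i},
$$
with $\beta=\frac32+z$ and with $\beta'=\frac32-z$ or $\frac12-z$. Since $(\frac12+z)_{i+1}(\frac12-z)_{i+1}=(-1)^{i+1}\Pi_i(z)$, the result is
\begin{equation}\label{Bentries}
-B_{22}=\sum_{i\ge0}\binom{2i+1}{i}\frac{s^{2i+2}}{\Pi_i(z)},\qquad
B_{21}=\sum_{i\ge0}\binom{2i}{i}\frac{(z-i-\frac12)\,s^{2i+1}}{\Pi_i(z)}.
\end{equation}
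We also have $B_{11}=1-B_{22}$ and $B_{12}(z)=B_{21}(-z)$. So $B$ has the shape \eqref{defM}, with $-B_{22}$ in place of $\alpha$, and with the odd and even parts of $B_{21}$, namely
$$
z\sum_{i\ge0}\frac{s^{2i+1}}{i!^2}\,\frac{(2i)!}{\Pi_i(z)}\qquad\text{and}\qquad
-\frac12\sum_{i\ge0}\frac{(2i+1)\,s^{2i+1}}{i!^2}\,\frac{(2i)!}{\Pi_i(z)},
$$
in place of $P$ and $Q$. By partial fractions,
$$
\frac{(2i+1)!}{\Pi_i(z)}=\sum_{\ell=0}^{2i+1}\frac{(-1)^\ell\binom{2i+1}{\ell}}{z-(i-\ell+\frac12)}
=2\sum_{j\ge i}\frac1{z^{2j+2}}\sum_{\ell=0}^i(-1)^\ell\bigl(i-\ell+\half\bigr)^{2j+1}\binom{2i+1}{\ell}.
$$
Here we have paired $\ell$ with $2i+1-\ell$, and the terms with $j<i$ vanish because the left side is ${\rm O}(z^{-2i-2})$. This gives \eqref{defalpha}. It also gives \eqref{defP} and \eqref{defQ}, because
$$
2\bigl(i-\ell+\half\bigr)\binom{2i+1}{\ell}=(2i+1)\biggl[\binom{2i}{\ell}-\binom{2i}{\ell-1}\biggr].\qedhere
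$$
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Write $\langle\,\cdots\rangle_d$ for a connected stationary invariant of degree $d$, its genus being fixed by \eqref{dim} with $m=0$. Write $\langle\,\cdots\rangle^\bullet_d$ for the corresponding invariant with possibly disconnected domain. For $j\ge1$ put
$$
p_j(\mu)=\sum_{i\ge1}\Bigl[\bigl(\mu_i-i+\half\bigr)^j-\bigl(-i+\half\bigr)^j\Bigr]+(1-2^{-j})\,\zeta(-j).
$$

\begin{thmOP}[{Okounkov--Pandharipande \cite[\S0.5]{OP}, \cite[\S3.3]{OPeq}}]
For all $d\ge0$ and $i_1,\dots,i_k\ge0$,
$$
\bigl\langle\tau_{i_1}(\omega)\cdots\tau_{i_k}(\omega)\bigr\rangle^\bullet_d=\sum_{|\mu|=d}\rho_\mu^2\,\prod_{\ell=1}^k\frac{p_{i_\ell+1}(\mu)}{(i_\ell+1)!}.
$$
\end{thmOP}

The generating series of connected invariants is the logarithm of that of disconnected ones. By Theorem~A, with weight $s^{2d}$ in degree $d$ and a variable $T_i$ for $\tau_i(\omega)$, it equals
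$$
s^2+\log\EE\Bigl[\exp\sum_{i\ge0}T_i\,\frac{p_{i+1}(\mu)}{(i+1)!}\Bigr].
$$
So for $k\ge1$ the series $\sum_ds^{2d}\langle\tau_{i_1}(\omega)\cdots\tau_{i_k}(\omega)\rangle_d$ is the joint cumulant of the functions $p_{i_\ell+1}/(i_\ell+1)!$. Expanding $W_\mu$ at infinity gives $\sum_{j\ge1}p_j(\mu)z^{-j-1}=W_\mu(z)+c(z)$. Cumulants are multilinear, and adding a term independent of $\mu$ changes only the first one. Hence
\begin{equation}\label{GWcum}
\sum_{i_1,\dots,i_k\ge0}\ \prod_{\ell=1}^k\frac{(i_\ell+1)!}{z_\ell^{i_\ell+2}}\sum_{d\ge0}s^{2d}\bigl\langle\tau_{i_1}(\omega)\cdots\tau_{i_k}(\omega)\bigr\rangle_d
=\kappa_k(z_1,\dots,z_k;s)+\delta_{k,1}\,c(z_1),
\end{equation}
where the coefficient of each power of $s$ in $\kappa_k$ is expanded at infinity. By \eqref{dim}, the left side lies in $\QQ[s][[z_1^{-1},\dots,z_k^{-1}]]$, and at $z_\ell=\lambda_\ell/\e$, $s=1/\e$ it equals $\e^kF_k(\lambda_1,\dots,\lambda_k;0;\e)$.

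The string equation removes an insertion $\tau_0(1)$ and lowers each remaining index in turn. For the invariants in \eqref{defF}, its only nonzero exceptional term is $\langle\tau_0(\omega)\tau_0(1)^2\rangle_{0,0}=1$. It therefore reads
$$
\Bigl(\frac{\p}{\p x}+\sum_{\ell=1}^k\frac{\p}{\p\lambda_\ell}\Bigr)F_k=\delta_{k,1}\,\frac{x}{\e\,\lambda_1^2}.
$$
This equation determines $F_k$ from its value at $x=0$. With $z_\ell=(\lambda_\ell-x)/\e$ and $s=1/\e$, we find
\begin{equation}\label{Fkappa}
\e^kF_k(\lambda_1,\dots,\lambda_k;x;\e)=\kappa_k(z_1,\dots,z_k;s)+\delta_{k,1}\biggl(c(z_1)+\sum_{j\ge2}\frac{x^j}{j\,\lambda_1^j}\biggr).
\end{equation}

Now let $k\ge2$. Multiply \eqref{cumformula} by $\prod_{i<j}(z_i-z_j)^2$ and expand at infinity, so that $B$ becomes $M$ by Lemma~\ref{entries}. Substituting $z_\ell=(\lambda_\ell-x)/\e$, $s=1/\e$ and using \eqref{Fkappa} gives \eqref{npoint}. \qed

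\subsection{Proof of Theorem \ref{resolvent}}
Let $A(z)=\begin{pmatrix}z-\frac12&-s\\s&0\end{pmatrix}$. Then
$$
A(z)\,u(z)=\bigl(z-\half\bigr)\,u(z-1),\qquad u(1-z)^TA(z)=\bigl(z-\half\bigr)\,u(-z)^T.
$$
Indeed, both rows of the first identity follow termwise from
$$
\frac{z-\frac12+n}{(z+\frac12)_n}=\frac{z-\frac12}{(z-\frac12)_n}.
$$
The second identity is the transpose of the first at $1-z$, since $A(1-z)^T=-A(z)$. Consequently
$$
B(z-1)\,A(z)=\bigl(z-\half\bigr)\,u(z-1)\,u(-z)^T=A(z)\,B(z).
$$
We know that $\tr B=1$, and $\det B=0$ because $B$ is a column times a row. By Lemma~\ref{entries}, $M$ has the same three properties. Since $U_n=-\e A(\lambda/\e-n)$ at $s=1/\e$, and $M(\infty;s)=E:={\rm diag}(1,0)$, the matrices $R_n$ satisfy \eqref{MR}.

Suppose that a second solution differs from $R_n$ by $\Delta_n\lambda^{-j}+{\rm O}(\lambda^{-j-1})$ for all $n$, where $j\ge1$. As $U_n=-\lambda E+{\rm O}(1)$, the first equation of \eqref{MR} gives $\Delta_{n+1}E=E\Delta_n$, so every $\Delta_n$ is diagonal. The determinant condition gives $(\Delta_n)_{22}=0$, and the trace condition then gives $\Delta_n=0$. By induction on $j$, the two solutions coincide. \qed

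\subsection{Proof of Theorem \ref{one}}
By \eqref{k1}, $\kappa_1(z;s)$ is the value of $\frac1{a-b}-D(a,b)$ at $a=b=z$. The left side of \eqref{ds} is $\frac s2\,\p_sD(a,b)$, so
$$
\frac s2\,\frac{\p\kappa_1}{\p s}=-u_2(-z)\,u_2(z)=-B_{22}(z).
$$
Since $\kappa_1$ vanishes at $s=0$, integrating \eqref{Bentries} gives
$$
\kappa_1(z;s)=\sum_{i\ge0}\frac{(2i+1)!}{(i+1)!^2}\,\frac{s^{2i+2}}{\Pi_i(z)}.
$$
The theorem now follows from \eqref{Fkappa}. \qed

\section{Further remarks}\label{secrem}

\subsection{The analytic $k$-point functions}
For $s\in\CC$ and $z\notin\ZZ+\frac12$, the series \eqref{defu} converge locally uniformly. So do the averages $\EE[W_\mu(z_1)\cdots W_\mu(z_k)]$, because
$$
|W_\mu(z)|\le\frac{2|\mu|}{{\rm dist}(z,\ZZ+\frac12)},\qquad\sum_{|\mu|=n}\rho_\mu^2=\frac1{n!}.
$$
Cumulants are polynomials in such averages, so \eqref{cumformula} is also an identity of analytic functions. It says that the analytic $k$-point function $H_k$ of \cite[\S1.3]{DYZ} is exactly $\kappa_k$. This explains why $H_k$ has no poles on the diagonals $z_i=z_j$. It also shows that the coefficient of $s^{2d}$ in $H_k$ has poles only where some $z_i$ is a half-integer of absolute value less than $d$, since only partitions with $|\mu|\le d$ contribute to it. Both facts were proved by other means in \cite{DYZ}.

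\subsection{Related determinantal formulas}
Plancherel averages of a single factor $Y_\mu^{-1}$, up to a shift of the variable, were used in \cite{DMNPS} to construct the quantum curve of $\PP^1$. Kontsevich-type determinants for the stationary partition function were obtained from free fermions by Alexandrov \cite{A}, and from Theorem~\ref{main} itself by Bertola and Ruzza \cite{BR}. The passage from a determinant to a sum over cycles, which we used for Theorem~\ref{cum}, is a standard device; for general KP tau-functions it appears in Zhou's formula \cite{Z}. Finally, Bessel functions have long been known to govern the Poissonized Plancherel measure, through the discrete Bessel kernel \cite{BOO,J}. None of these results is used in the proofs above.

\end{document}
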